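\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title{Higher order concentration for Markov chains\\ with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove multilevel concentration inequalities for polynomials of any degree in bounded observables $X_i=g_i(V_i)$ of a Markov chain, assuming only an $L^2$ spectral gap. The state space is arbitrary, the chain need not be reversible or homogeneous, the coefficients may lie in any normed space, and the dependence on the relaxation time is optimal. In degree two we obtain the Hanson--Wright inequality with the relaxation time in place of the mixing time.

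Under this assumption the vector of observables need not satisfy a logarithmic Sobolev inequality or the convex concentration property, as we show by an example. We therefore replace it by unbiased noisy copies whose joint law is strongly log-concave. Applications include suprema of quadratic forms, kernel $U$-statistics and variance estimators. The same method covers dependency graphs, and ferromagnetic Ising models in a positive field at every temperature.
\end{abstract}

\section{Introduction}\label{sec:intro}

Concentration inequalities for Markov chains come in two kinds. Those of the first kind concern sums $\sum_i g_i(V_i)$ of bounded observables. Their constants depend only on the spectral gap, that is, on the \emph{relaxation time}. This theory goes back to Gillman \cite{Gi98} and Lezaud \cite{Le98}. It now includes non-reversible chains \cite{Pa15,FJS21} as well as matrix and vector valued sums \cite{GLSS18,Ra19}.

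Those of the second kind concern nonlinear functions, and they require more. The bounded differences and convex concentration inequalities of Marton \cite{Ma96}, Samson \cite{Sa00} and Paulin \cite{Pa15} assume uniform ergodicity, and their constants involve the \emph{mixing time}. Dedecker and Gou\"ezel \cite{DG15} treat bounded differences for geometrically ergodic chains, with constants that are not functions of the gap alone. The distinction matters. A random walk on a bounded degree expander with $M$ vertices has bounded relaxation time but mixing time of order $\log M$. The Gaussian autoregressive chain has a spectral gap and infinite mixing time.

The first nonlinear functions to consider are polynomials. For independent bounded variables, quadratic forms obey the Hanson--Wright inequality \cite{HW71}, and polynomials of higher degree obey the \emph{multilevel concentration inequalities} of Adamczak and Wolff \cite{AW15}, which are modelled on Lata{\l}a's estimates for Gaussian chaos \cite{La06}. For uniformly ergodic chains, a Hanson--Wright inequality follows from \cite{Sa00} and Adamczak's theorem \cite{Ad15} on vectors with the convex concentration property. The inequality of Duchemin, De Castro and Lacour \cite{DCL23} for $U$-statistics of order two also assumes uniform ergodicity.

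This leaves the question of which kind polynomials belong to: \emph{does a spectral gap imply the Hanson--Wright inequality and its higher order versions?} We show that it does. To our knowledge this was open already in degree two.

Our starting point is the scheme used by G\"otze, Sambale and Sinulis \cite{GSS21}, see also \cite{AW15,AKPS19}. A logarithmic Sobolev type inequality bounds the $L^p$ norm of $f-\E f$ by a norm of the gradient. The same bound is then applied to the successive derivative tensors, in a way that retains their operator-type norms. In \cite{GSS21} this yields multilevel inequalities for dependent variables which satisfy a logarithmic Sobolev inequality. In our setting that hypothesis can fail badly (Proposition~\ref{prop:counter}), so we run the scheme on another vector. We observe the chain through a very noisy channel, arranged so that the observations are strongly log-concave and still give unbiased estimators of a polynomial and of all its derivatives. Jensen's inequality then brings the result back to the chain.

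\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm, $[n]=\{1,\dots,n\}$, and $\|Z\|_p=(\E\|Z\|^p)^{1/p}$ for a random element $Z$ of a normed space. The letters $C,c$ denote positive absolute constants, and $C_d$ depends on $d$ only. The vectors $G,G_1,G_2,\dots$ are independent standard Gaussian vectors, independent of everything else. By $\nabla^kf$ we mean the tensor of partial derivatives of order $k$. Let $P_k$ be the set of partitions of $[k]$. For a real $k$-tensor $A$ and $\mathcal I=\{I_1,\dots,I_l\}\in P_k$, put
\[
\|A\|_{\mathcal I}=\sup\Big\{\sum_{i_1,\dots,i_k}A_{i_1\dots i_k}\prod_{j=1}^l x^{(j)}_{i_{I_j}}:\ |x^{(1)}|,\dots,|x^{(l)}|\le1\Big\}.
\]
The partition with one block gives the Hilbert--Schmidt norm $|A|_\HS$, and the partition into singletons gives the operator norm $|A|_\op$.

\subsection{Main results}

Let $V_1,\dots,V_n$ be a Markov chain on arbitrary state spaces. We say that it \emph{relaxes in time} $\tau\in\mathbb N$ if, for all $i\le n-\tau$ and all square integrable $h$,
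\begin{equation}\label{eq:relax}
\big\|\E[h(V_{i+\tau})\mid V_i]-\E h(V_{i+\tau})\big\|_2\le\tfrac12\big\|h(V_{i+\tau})-\E h(V_{i+\tau})\big\|_2 .
\end{equation}
Suppose the chain is stationary with invariant law $\pi$, and its transition operator has norm $1-\gamma<1$ on the mean zero functions in $L^2(\pi)$. Then \eqref{eq:relax} holds with $\tau=\lceil1/\gamma\rceil$. Every stationary, reversible, geometrically ergodic chain is of this type \cite{RR97}.

An \emph{observable vector} is a vector $X=(g_1(V_1),\dots,g_n(V_n))\in\R^{nm}$, where the $g_i$ are measurable maps into the Euclidean unit ball of $\R^m$. The main case is $m=1$, and no constant below depends on $m$ or $n$.

\begin{theorem}\label{thm:markov}
Let $X$ be an observable vector of a Markov chain which relaxes in time $\tau$. Let $f$ be a polynomial of degree at most $d$ on $\R^{nm}$ with coefficients in a normed space. Then for all $p\ge1$,
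\begin{equation}\label{eq:main}
\|f(X)-\E f(X)\|_p\le\sum_{k=1}^d\big(120\,d\sqrt\tau\big)^k\,\big\|\langle\E\nabla^kf(X),G_1\otimes\dots\otimes G_k\rangle\big\|_p .
\end{equation}
\end{theorem}

The right-hand side contains only decoupled Gaussian chaoses with deterministic coefficients. For vector valued coefficients their moments are studied in \cite{ALM21,Zh26}. For real coefficients we obtain the following multilevel inequality.

\begin{corollary}\label{cor:tails}
If $f$ in Theorem~\ref{thm:markov} is real valued, then for all $t>0$,
\[
\P\big(|f(X)-\E f(X)|\ge t\big)\le2\exp\Big(-\frac1{C_d}\min_{k\le d}\min_{\mathcal I\in P_k}\Big(\frac{t}{\tau^{k/2}\|\E\nabla^kf(X)\|_{\mathcal I}}\Big)^{2/|\mathcal I|}\Big).
\]
\end{corollary}

Let us spell out the case $d=2$. If $\E X=0$ and $f(x)=x^TAx$, the term $k=1$ vanishes, and we arrive at the Hanson--Wright inequality
\begin{equation}\label{eq:HW}
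\P\big(|X^TAX-\E X^TAX|\ge t\big)\le2\exp\Big(-c\min\Big(\frac{t^2}{\tau^2|A|_\HS^2},\frac{t}{\tau|A|_\op}\Big)\Big).
\end{equation}

The powers of $\tau$ cannot be lowered. To see this, let the chain consist of independent signs $\varepsilon_1,\varepsilon_2,\dots$, each repeated $\tau$ times, and take $X_i=V_i$. Let $f_0$ be a homogeneous multilinear polynomial of degree $k$, and let $f$ be $f_0$ evaluated at the block sums divided by $\sqrt\tau$. Then $\nabla^kf$ and $\nabla^kf_0$ have the same norms $\|\cdot\|_{\mathcal I}$, and the lower order derivatives have mean zero. On the other hand, $f(X)=\tau^{k/2}f_0(\varepsilon)$.

The Markov property enters the proof only through the absence of zeros of a partition function. For $r\in(0,1]$, call random elements $W_1,\dots,W_n$ \emph{$r$-stable} if
\[
\E\prod_{b=1}^n\big(1+u_b(W_b)\big)\ne0
\]
for all measurable complex valued functions $u_b$ with $\|u_b\|_\infty\le r$. Nothing is assumed about conditional laws.

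\begin{theorem}\label{thm:stable}
Let $W_1,\dots,W_n$ be $r$-stable. Let $\xi=(\xi_1,\dots,\xi_n)$, where $\xi_b$ is a measurable function of $W_b$ with values in the Euclidean unit ball of $\R^m$. Then for every polynomial $f$ of degree at most $d$ with coefficients in a normed space and all $p\ge1$,
\[
\|f(\xi)-\E f(\xi)\|_p\le\sum_{k=1}^d\Big(\frac{20\,d}{r}\Big)^k\big\|\langle\E\nabla^kf(\xi),G_1\otimes\dots\otimes G_k\rangle\big\|_p .
\]
\end{theorem}

It is essential that this bound does not depend on $m$. This allows us to treat $\tau$ consecutive observables as one vector of length at most $\sqrt\tau$, which produces the correct power of $\tau$.

Finally, the restriction to polynomials is not an artefact of the proof. Convex Lipschitz functions can fluctuate on the largest possible scale, however large the spectral gap is.

\begin{proposition}\label{prop:counter}
For every $\lambda\in(0,1)$ there is $c(\lambda)>0$ such that the following holds for infinitely many $n$. There are a stationary reversible chain with $1-\gamma\le\lambda$, an observable vector $X\in[0,1]^n$ and a convex $1$-Lipschitz function $\varphi\colon\R^n\to\R$ with $\Var\varphi(X)\ge c(\lambda)\,n$.
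\end{proposition}

In particular, \eqref{eq:HW} cannot be obtained by verifying the hypotheses of \cite{Ad15} or \cite{GSS21} for $X$. We also note what is not proved here. Our bounds are of Hoeffding type, so they do not improve when the observables have small variance, and they do not cover $U$-statistics with arbitrary bounded kernels.

\subsection{Outline}
Section~\ref{sec:appl} contains applications. Theorems~\ref{thm:markov} and \ref{thm:stable} and Corollary~\ref{cor:tails} are proved in Section~\ref{sec:proofs}, and the applications in Section~\ref{sec:applproofs}. In Section~\ref{sec:counter} we prove Proposition~\ref{prop:counter} and explain why it excludes logarithmic Sobolev inequalities.

\section{Applications}\label{sec:appl}

In the first three subsections, $V_1,\dots,V_n$ is a Markov chain which relaxes in time $\tau$.

\subsection{Uniform bounds}
Since Theorem~\ref{thm:markov} allows coefficients in any normed space, it applies to suprema of polynomials. We state the quadratic case. The parameters are Gaussian counterparts of those in the uniform bounds of \cite{GSS21}.

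\begin{corollary}\label{cor:uniform}
Let $X$ be a centered observable vector and $\mathcal A$ a bounded set of symmetric matrices. Put $Z=\sup_{A\in\mathcal A}|X^TAX-\E X^TAX|$. Then for $p\ge2$,
\[
\|Z\|_p\le C\tau\Big(\E\sup_{A\in\mathcal A}|G_1^TAG_2|+\sqrt p\;\E\sup_{A\in\mathcal A}|AG|+p\sup_{A\in\mathcal A}|A|_\op\Big).
\]
\end{corollary}

\subsection{Kernel $U$-statistics}
Let $\Phi$ be a measurable map from the state space into the unit ball of a separable Hilbert space. Such maps are the feature maps of bounded positive definite kernels. For a real matrix $A=(a_{ij})$, consider the weighted degenerate statistic
\[
U=\sum_{i,j=1}^na_{ij}\big\langle\Phi(V_i)-\E\Phi(V_i),\,\Phi(V_j)-\E\Phi(V_j)\big\rangle .
\]
Constant weights give the squared maximum mean discrepancy, and weights with zero diagonal give $U$-statistics. The following bound does not depend on the kernel or on its rank.

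\begin{corollary}\label{cor:kernel}
For $p\ge2$ we have $\|U-\E U\|_p\le C\tau\big(\sqrt p\,|A|_\HS+p\,|A|_\op\big)$.
\end{corollary}

\subsection{Estimating the asymptotic variance}
Let the chain be stationary, let $X_i=g(V_i)\in[-1,1]$, and let $\bar X$ be the sample mean. Fix $b\in\mathbb N$ and an even function $w\colon\mathbb Z\to[-1,1]$ with $w(k)=0$ for $|k|\ge b$. The lag window estimator used in Markov chain Monte Carlo is
\[
\hat\sigma^2=\frac1n\sum_{i,j=1}^nw(i-j)(X_i-\bar X)(X_j-\bar X).
\]

\begin{corollary}\label{cor:window}
For all $t>0$,
\[
\P\big(|\hat\sigma^2-\E\hat\sigma^2|\ge\tau t\big)\le2\exp\Big(-c\,\frac nb\min(t^2,t)\Big).
\]
\end{corollary}

\subsection{Ferromagnets and dependency graphs}
Concentration of polynomials in Ising models has been studied mainly at high temperature \cite{DDK17,AKPS19,GSS21}. At low temperature and zero field it fails. For ferromagnets, a positive field restores it with constants that do not involve the interactions.

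\begin{corollary}\label{cor:ising}
Let $\sigma\in\{\pm1\}^n$ have law proportional to $\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i)$, where all $J_{ij}\ge0$ and all $h_i\ge h>0$. Then the conclusion of Theorem~\ref{thm:stable} holds for $\xi=\sigma$ with $r=\tanh h$.
\end{corollary}

A graph on $[n]$ is a \emph{dependency graph} for $W_1,\dots,W_n$ if the families indexed by two disjoint sets are independent whenever no edge joins these sets.

\begin{corollary}\label{cor:dep}
If $W_1,\dots,W_n$ have a dependency graph of maximal degree $\Delta$, then the conclusion of Theorem~\ref{thm:stable} holds with $r=1/(15(\Delta+1))$.
\end{corollary}

\section{Concentration inequalities via noisy observations: Proofs}\label{sec:proofs}

We use two known results. The first one is the inequality that will be iterated. It combines Caffarelli's contraction theorem \cite{Ca00} with Pisier's inequality \cite{Pi86}, as observed by Ledoux and Oleszkiewicz \cite[Corollary 1]{LO07}.

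\begin{proposition}\label{prop:pisier}
Let $Y$ have density $e^{-H}$ on $\R^N$, where $H$ is smooth and $\nabla^2H\ge\kappa\,\mathrm{Id}$ for some $\kappa>0$. Then for every polynomial $F$ with coefficients in a normed space and all $p\ge1$,
\[
\|F(Y)-\E F(Y)\|_p\le\frac{\pi}{2\sqrt\kappa}\,\|\langle\nabla F(Y),G\rangle\|_p .
\]
\end{proposition}

The second one is the upper bound in Lata{\l}a's theorem \cite{La06}: for every real $k$-tensor $A$ and $p\ge2$,
\begin{equation}\label{eq:latala}
\|\langle A,G_1\otimes\dots\otimes G_k\rangle\|_p\le C_k\sum_{\mathcal I\in P_k}p^{|\mathcal I|/2}\|A\|_{\mathcal I}.
\end{equation}

We first show that stability controls variances under small changes of measure. Deducing correlation bounds from a zero-free region is a familiar step, and our argument follows the idea of \cite{AASV21,CLV21}.

\begin{lemma}\label{lem:variance}
Let $W_1,\dots,W_n$ be $r$-stable, and let $\ell_b$ be real measurable functions with $\|\ell_b-1\|_\infty\le r/3$. Let $\Q$ be the probability measure with density proportional to $\prod_b\ell_b(W_b)$ with respect to $\P$. Then for all bounded real measurable $\phi_b$,
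\[
\Var_\Q\Big(\sum_b\phi_b(W_b)\Big)\le\frac5{r^2}\sum_b\|\phi_b\|_\infty^2 .
\]
\end{lemma}

\begin{proof}
Write $\phi_b(W_b)=\|\phi_b\|_\infty\psi_b$ with $|\psi_b|\le1$, and set $Z(z)=\E_\Q\prod_b(1+z_b\psi_b)$ for $z\in\mathbb C^n$. If $|z_b|\le r/2$, then
\[
|\ell_b(W_b)(1+z_b\psi_b)-1|\le\frac r3+\Big(1+\frac r3\Big)\frac r2\le r .
\]
By stability, $Z$ has no zeros in the closed polydisc of radius $r/2$.

Fix $a\in[n]$ and write $Z=Z_0+z_aZ_1$, where $Z_0$ and $Z_1$ do not depend on $z_a$. The absence of zeros implies $Z_0\ne0$ and $|Z_1/Z_0|\le2/r$ in the polydisc. For $b\ne a$, put $z_b=ts_b$, where $s_b$ is the sign of $\Cov_\Q(\psi_a,\psi_b)$. Then $Z_1/Z_0$ is a holomorphic function of $t$ on $\{|t|\le r/2\}$. Its derivative at $0$ equals $\sum_{b\ne a}|\Cov_\Q(\psi_a,\psi_b)|$, and by Cauchy's estimate this is at most $4/r^2$.

Thus all absolute row sums of the covariance matrix of $(\psi_b)$ are at most $1+4/r^2\le5/r^2$. The same number therefore bounds its operator norm.
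\end{proof}

The next proposition is the core of the proof. Unbiased noisy versions of a vector in a ball with bounded likelihood ratios are known from local differential privacy \cite{DJW18}. Adding noise to reach a log-concave measure appears in \cite{BB19}. We need a channel with both properties. Additive Gaussian noise has unbounded likelihood ratios, to which Lemma~\ref{lem:variance} does not apply.

\begin{proposition}\label{prop:lift}
In the setting of Theorem~\ref{thm:stable}, put $\epsilon=r/(5\sqrt e\,d)$. On an enlarged probability space there are random vectors $Y^1,\dots,Y^d\in\R^{nm}$ such that:
\begin{enumerate}
\item[(i)] given $W=(W_1,\dots,W_n)$, they are independent and $\E[Y^s\mid W]=\epsilon\xi$;
\item[(ii)] $Y=(Y^1,\dots,Y^d)$ has a smooth density $e^{-H}$ with $\nabla^2H\ge\frac7{16}\,\mathrm{Id}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $x,y\in\R^m$ with $|x|\le1$, define
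\[
q(y\mid x)=1+\epsilon\,e^{|x|^2/2}\sin\langle x,y\rangle .
\]
Then $|q-1|\le\delta:=r/(5d)\le1/5$. Since the sine is odd, $q(\cdot\mid x)$ is a probability density with respect to the standard Gaussian measure on $\R^m$. Gaussian integration by parts shows that its mean is
\[
\epsilon\,e^{|x|^2/2}\,\E\big[G\sin\langle x,G\rangle\big]=\epsilon\,e^{|x|^2/2}\,x\,\E\cos\langle x,G\rangle=\epsilon x .
\]
Given $W$, let $Y^s_b$, for $s\in[d]$ and $b\in[n]$, be independent with densities $q(\cdot\mid\xi_b)$. Put $Y^s=(Y^s_b)_{b\in[n]}$. This proves (i).

Up to an additive constant, $H(y)=|y|^2/2-\log\E L(y)$, where
\[
L(y)=\prod_{b=1}^n\ell_b,\qquad\ell_b=\prod_{s=1}^dq(y^s_b\mid\xi_b).
\]
Fix $y$ and a direction $v=(v^s_b)$. Let $\Q$ have density proportional to $L(y)$ with respect to $\P$. All derivatives of $L$ in $y$ are bounded, so we may differentiate under the expectation and obtain
\begin{equation}\label{eq:hess}
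\partial_v^2\log\E L=\E_\Q\,\partial_v^2\log L+\Var_\Q(\partial_v\log L).
\end{equation}
For $0\le a\le\delta$, the function $\theta(t)=\log(1+a\sin t)$ satisfies
\[
|\theta'|\le\frac{\delta}{1-\delta}\le\frac r{4d},\qquad\theta''\le\frac{\delta}{1-\delta}\le\frac14 .
\]
Since $|\xi_b|\le1$, the first term on the right of \eqref{eq:hess} is at most $|v|^2/4$.

For the second term, note that $\partial_v\log L=\sum_b\phi_b(W_b)$, where
\[
\|\phi_b\|_\infty^2\le\Big(\frac r{4d}\sum_s|v^s_b|\Big)^2\le\frac{r^2}{16}\sum_s|v^s_b|^2 .
\]
Moreover $|\ell_b-1|\le(1+\delta)^d-1\le e^{r/5}-1\le r/3$. Lemma~\ref{lem:variance} therefore bounds the second term by $5|v|^2/16$. Altogether,
\[
\partial_v^2H\ge\Big(1-\frac14-\frac5{16}\Big)|v|^2=\frac7{16}|v|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Write $f(x)=\sum_{j=0}^d\langle T_j,x^{\otimes j}\rangle$ with symmetric tensors $T_j$, and consider the polar form
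\[
F(x^1,\dots,x^d)=\sum_{j=0}^d\binom dj^{-1}\sum_{s_1<\dots<s_j}\langle T_j,x^{s_1}\otimes\dots\otimes x^{s_j}\rangle .
\]
It is affine in each argument, and $F(x,\dots,x)=f(x)$. Let $\nabla_s$ denote the gradient in the argument $x^s$. Then $\nabla_{s_1}\cdots\nabla_{s_k}F=0$ if two of the indices coincide. For distinct indices,
\begin{equation}\label{eq:polar}
\nabla_{s_1}\cdots\nabla_{s_k}F(x,\dots,x)=\frac{(d-k)!}{d!}\,\nabla^kf(x),
\end{equation}
because $\binom{d-k}{j-k}\binom dj^{-1}=\frac{(d-k)!}{d!}\cdot\frac{j!}{(j-k)!}$.

Take $Y$ from Proposition~\ref{prop:lift} and put $\hat Y=Y/\epsilon$. By (i), every function $\Psi$ which is affine in each of its $d$ arguments satisfies
\begin{equation}\label{eq:unbiased}
\E[\Psi(\hat Y)\mid W]=\Psi(\xi,\dots,\xi).
\end{equation}
This applies to $F$ and to all its derivatives. In particular, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
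\|f(\xi)-\E f(\xi)\|_p\le\|F(\hat Y)-\E F(\hat Y)\|_p .
\end{equation}

By (ii), Proposition~\ref{prop:pisier} holds for $\hat Y$ with the constant
\[
K=\frac\pi2\cdot\frac4{\sqrt7}\cdot\frac{5\sqrt e\,d}{r}\le\frac{20\,d}{r}.
\]
Let $\mathbf G_k=(G_k^1,\dots,G_k^d)$, $k\ge1$, be independent standard Gaussian vectors in $(\R^{nm})^d$, independent of $Y$. Set
\[
D_k=\langle\nabla^kF(\hat Y),\mathbf G_1\otimes\dots\otimes\mathbf G_k\rangle,\qquad
M_k=\langle\E\nabla^kF(\hat Y),\mathbf G_1\otimes\dots\otimes\mathbf G_k\rangle .
\]
The right-hand side of \eqref{eq:jensen} is at most $K\|D_1\|_p$. Applying the same inequality conditionally on $\mathbf G_1,\dots,\mathbf G_k$, we get
\[
\|D_k\|_p\le\|M_k\|_p+\|D_k-M_k\|_p\le\|M_k\|_p+K\|D_{k+1}\|_p .
\]
Since $D_{d+1}=0$, iteration yields
\begin{equation}\label{eq:iterated}
\|f(\xi)-\E f(\xi)\|_p\le\sum_{k=1}^dK^k\|M_k\|_p .
\end{equation}

Finally, by \eqref{eq:polar} and \eqref{eq:unbiased},
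\[
M_k=\frac{(d-k)!}{d!}\sum_{s_1,\dots,s_k\text{ distinct}}\langle\E\nabla^kf(\xi),G_1^{s_1}\otimes\dots\otimes G_k^{s_k}\rangle .
\]
The sum has $d!/(d-k)!$ terms, each distributed as $\langle\E\nabla^kf(\xi),G_1\otimes\dots\otimes G_k\rangle$. The triangle inequality and \eqref{eq:iterated} complete the proof.
\end{proof}

It remains to verify stability for Markov chains. Appending constant states and zero observables, we may assume that $n=l\tau$ for an integer $l$. This preserves \eqref{eq:relax}. The following lemma is a cone version of the usual perturbation argument for transfer operators (cf.\ \cite{Le98}).

\begin{lemma}\label{lem:markov}
Under \eqref{eq:relax}, the blocks $W_b=(V_{(b-1)\tau+1},\dots,V_{b\tau})$, $b\in[l]$, are $1/6$-stable.
\end{lemma}

\begin{proof}
Let $\|u_b\|_\infty\le1/6$, and let $V_0$ be a constant. Define complex random variables by $h_l=1$ and
\[
h_{b-1}=\E\big[(1+u_b(W_b))\,h_b\mid V_{(b-1)\tau}\big].
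\]
By the Markov property, $\E h_0=\E\prod_b(1+u_b(W_b))$. We show by downward induction that
\[
\E h_b\ne0\qquad\text{and}\qquad\|h_b-\E h_b\|_2\le|\E h_b| .
\]
This is clear for $b=l$. Assume it for some $b\ge1$, and put $\mu=|\E h_b|$. The remainder $R=\E[u_b(W_b)h_b\mid V_{(b-1)\tau}]$ satisfies
\[
\|R\|_2\le\tfrac16\|h_b\|_2\le\tfrac{\sqrt2}6\mu\le\tfrac14\mu .
\]
We have $h_{b-1}=\E[h_b\mid V_{(b-1)\tau}]+R$, so $|\E h_{b-1}|\ge\frac34\mu$. Since $h_b$ is a function of $V_{b\tau}$, we may apply \eqref{eq:relax} to its real and imaginary parts (for $b=1$ the conditional expectation is constant). This gives
\[
\|h_{b-1}-\E h_{b-1}\|_2\le\tfrac12\mu+\tfrac14\mu\le|\E h_{b-1}| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Let $\xi_b=\tau^{-1/2}(X_{(b-1)\tau+1},\dots,X_{b\tau})$. This is a function of $W_b$ with values in the unit ball of $\R^{m\tau}$, and $X=\sqrt\tau\,\xi$. By Lemma~\ref{lem:markov}, we may apply Theorem~\ref{thm:stable} with $r=1/6$ to the polynomial $x\mapsto f(\sqrt\tau\,x)$. Its $k$-th derivative at $\xi$ is $\tau^{k/2}\nabla^kf(X)$, which gives \eqref{eq:main}.
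\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tails}]
By \eqref{eq:main} and \eqref{eq:latala}, for $p\ge2$,
\begin{equation}\label{eq:moments}
\|f(X)-\E f(X)\|_p\le C_d\sum_{k=1}^d\sum_{\mathcal I\in P_k}p^{|\mathcal I|/2}\,\tau^{k/2}\,\|\E\nabla^kf(X)\|_{\mathcal I}.
\end{equation}
Let $\eta$ be the double minimum in the statement, and put $p=\eta/C_d'$. If $C_d'$ is large enough, the right-hand side of \eqref{eq:moments} is at most $t/e$. For $p\ge2$, Markov's inequality then bounds the probability by $e^{-p}$. For $p<2$ we have $2e^{-p/3}>1$. In both cases the probability is at most $2e^{-p/3}$.
\end{proof}

\section{Suprema, $U$-statistics and random fields: Proofs}\label{sec:applproofs}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Apply Theorem~\ref{thm:markov} to $f(x)=(x^TAx)_{A\in\mathcal A}\in\ell^\infty(\mathcal A)$. Since $\E\nabla f(X)=0$, we get $\|Z\|_p\le C\tau\|S\|_p$, where $S=\sup_A|G_1^TAG_2|$.

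Let $S_1=\E[S\mid G_2]$ and $S_2=\sup_A|AG_2|$. Given $G_2$, the variable $S$ is an $S_2$-Lipschitz function of $G_1$. Gaussian concentration therefore gives
\[
\|S\|_p\le\|S_1\|_p+C\sqrt p\,\|S_2\|_p .
\]
As functions of $G_2$, the variables $S_1$ and $S_2$ have Lipschitz constants at most $\E\sup_A|AG|$ and $\sup_A|A|_\op$, respectively. Two more applications of Gaussian concentration finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
We use Krivine's proof of Grothendieck's inequality \cite{Kr79}. It provides a random parameter $\omega$ and measurable functions $s_\omega,t_\omega$ with values in $\{\pm1\}$ such that
\[
\langle\Phi(v),\Phi(w)\rangle=K\,\E_\omega\,s_\omega(v)\,t_\omega(w),\qquad K=\frac{\pi}{2\log(1+\sqrt2)} .
\]
(The construction is for unit vectors. We reduce to that case by adding two new orthogonal directions, one for each argument.)

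Let $s_{\omega,i}$ and $t_{\omega,i}$ be the centered versions of $s_\omega(V_i)$ and $t_\omega(V_i)$. By bilinearity, $U=K\,\E_\omega\sum_{i,j}a_{ij}s_{\omega,i}t_{\omega,j}$. For fixed $\omega$, the vectors $X_i=8^{-1/2}(s_{\omega,i},t_{\omega,i})\in\R^2$ form a centered observable vector. The inner sum is a quadratic form in this vector, with a matrix of Hilbert--Schmidt norm $8|A|_\HS$ and operator norm $8|A|_\op$. Apply \eqref{eq:moments} with $d=2$, and integrate over $\omega$ using Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Let $B=(w(i-j))_{i,j}$, and let $\Pi$ be the orthogonal projection onto the vectors with coordinate sum zero. Then $\hat\sigma^2=n^{-1}X^T\Pi B\Pi X$. By stationarity, $\E X$ is a constant vector, so we may replace $X$ by $X-\E X$, whose entries are bounded by $2$. Since $|\Pi B\Pi|_\op\le2b$ and $|\Pi B\Pi|_\HS^2\le2bn$, the claim follows from \eqref{eq:HW}.
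\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ising}]
The Lee--Yang theorem \cite{LY52} states that for $J_{ij}\ge0$,
\[
\sum_{\sigma}\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_iz_i\sigma_i\Big)\ne0\qquad\text{whenever all }\operatorname{Re}z_i>0 .
\]
Let $r<\tanh h$ and $\|u_i\|_\infty\le r$. On $\{\pm1\}$ we can write $1+u_i(\sigma_i)=c_ie^{w_i\sigma_i}$, where $c_i\ne0$ and
\[
\operatorname{Re}w_i=\frac12\log\frac{|1+u_i(1)|}{|1+u_i(-1)|}\ge-\frac12\log\frac{1+r}{1-r}>-h .
\]
Taking $z_i=h_i+w_i$ shows that the spins are $r$-stable. Apply Theorem~\ref{thm:stable} and let $r$ increase to $\tanh h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dep}]
We have $\E\prod_b(1+u_b(W_b))=\sum_{S\subset[n]}\omega(S)$, where $\omega(S)=\E\prod_{b\in S}u_b(W_b)$. The weight $\omega$ factorizes over the connected components of $S$, and $|\omega(S)|\le r^{|S|}$. By the theorem of Koteck\'y and Preiss \cite{KP86}, the sum is nonzero provided that, for every connected set $S$,
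\[
\sum_{S'}|\omega(S')|\,e^{|S'|}\le|S|,
\]
where $S'$ runs over the nonempty connected sets which meet $S$ or are adjacent to it.

Each such $S'$ contains one of at most $(\Delta+1)|S|$ vertices. A given vertex lies in at most $(e(\Delta+1))^{k-1}$ connected sets of size $k$ \cite{BCKL13}. For $r=1/(15(\Delta+1))$, the left-hand side is thus at most $e^{-1}|S|\sum_{k\ge1}(e^2/15)^k\le|S|$. Hence the variables are $r$-stable.
\end{proof}

\section{Logarithmic Sobolev inequalities and spectral gaps}\label{sec:counter}

We close by explaining why the passage to noisy observations is needed. For a vector in $[0,1]^n$, both the classical logarithmic Sobolev inequality and the discrete one used in \cite{GSS21} imply a Poincar\'e inequality. Either Poincar\'e inequality bounds the variance of convex $1$-Lipschitz functions by a multiple of its constant. The convex concentration property assumed in \cite{Ad15} gives such a bound as well. By Proposition~\ref{prop:counter}, all these constants can grow with $n$ while the relaxation time stays bounded.

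The example uses the fact that a walk on an expander consumes little randomness, so that its observables can form an error correcting code. The choice of a canonical vertex in Step~1 is the min-wise hashing device of Broder \cite{Br97}.

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Choose $D\ge100$ such that $2/\sqrt D\le\lambda$ and $D-1$ is a prime congruent to $1$ modulo $4$. By \cite{LPS88}, for arbitrarily large $M$ there is a $D$-regular graph on $M$ vertices with girth at least $\frac23\log_{D-1}M$ whose simple random walk satisfies $1-\gamma\le2/\sqrt D$. Put $n=\lfloor\frac1{10}\log_{D-1}M\rfloor$, and assume that $M$ is so large that $n\ge40$. Then balls of radius $2n$ are trees, and there are at most $D^{21n}$ walks $v=(v_1,\dots,v_n)$. Let $V$ be the stationary walk.

\emph{Step 1: two large sets of walks.} Let $\Gamma(v)$ be the geodesic from $v_1$ to $v_n$. Each step of $V$ increases the distance from $V_1$ with conditional probability at least $1-1/D$. By Markov's inequality, with probability at least $1/2$ the length of $\Gamma(V)$ is at least $n-1-4n/D\ge0.9n$.

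Given an ordering of the vertices, let $z(v)$ be the first vertex of $\Gamma(v)$ in this ordering. Call $v$ \emph{good} if $z(v)$ has distance more than $n/5$ from both $v_1$ and $v_n$. At most $0.4n+2\le0.45n$ vertices of $\Gamma(v)$ violate this condition. So under a uniformly random ordering, a walk whose geodesic has length at least $0.9n$ is good with probability at least $1/2$. We fix an ordering for which $\P(V\text{ is good})\ge1/4$.

The walk visits every vertex of its geodesic, so $\P(z(V)=z)\le n/M$ for each vertex $z$. Hence we can split the good walks, according to the value of $z(v)$, into two classes of probability at least $1/8-n/M\ge1/10$ each.

\emph{Step 2: the classes are far apart.} Suppose that two good walks $v,w$ differ at no more than $n/10$ times. Then they agree at some time $s\le n/10+1$ and at some time $s'\ge n-n/10$. Consequently, both lie in a common ball of radius $n$, and the distances from $v_1$ to $w_1$ and from $v_n$ to $w_n$ are at most $n/5$.

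In a tree, $\Gamma(v)$ is contained in the union of $\Gamma(w)$ and the geodesics from $v_1$ to $w_1$ and from $v_n$ to $w_n$. Since $v$ is good, it follows that $z(v)\in\Gamma(w)$. Likewise $z(w)\in\Gamma(v)$, and so $z(v)=z(w)$. Thus walks from different classes differ at more than $n/10$ times.

\emph{Step 3: the observables.} Choose the values $g_i(z)$, for $i\in[n]$ and vertices $z$, independently and uniformly in $[0,1]$. Write $x(v)=(g_i(v_i))_{i\in[n]}$, and let $\eta\in(0,1/2)$.

Take $v,w$ from different classes. If $|x(v)-x(w)|^2<\eta^2n/20$, then $|g_i(v_i)-g_i(w_i)|<\eta$ for at least $n/20$ of the times at which $v_i\ne w_i$. This has probability at most $2^n(2\eta)^{n/20}$. There are at most $D^{42n}$ pairs of walks, so for small $\eta=\eta(D)$ we can fix the $g_i$ such that it happens for no pair.

Let $S\subset[0,1]^n$ be the image of the first class, put $\kappa=\eta^2/20$, and let $X=x(V)$. Then $\operatorname{dist}(X,S)^2$ equals $0$ with probability at least $1/10$, and it is at least $\kappa n$ with probability at least $1/10$. Its standard deviation is therefore at least $\kappa n/10$.

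\emph{Step 4: convexity.} For a compact set $T\subset[0,1]^n$, the function
\[
\varphi_T(x)=\frac1{2\sqrt n}\max_{y\in T}\big(2\langle x,y\rangle-|y|^2\big)=\frac{|x|^2-\operatorname{dist}(x,T)^2}{2\sqrt n}
\]
is convex and $1$-Lipschitz. On $[0,1]^n$ we have $\varphi_{[0,1]^n}-\varphi_S=\operatorname{dist}(\cdot,S)^2/(2\sqrt n)$. Hence one of $\varphi_{[0,1]^n}(X)$ and $\varphi_S(X)$ has standard deviation at least $\kappa\sqrt n/40$.
\end{proof}

\end{document}
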